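\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\K}{\mathrm K}
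\newcommand{\Q}{\mathrm Q}
\newcommand{\e}{\mathrm e}
\newcommand{\rr}{\mathrm r}
\newcommand{\U}{\mathcal U}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{Almost Gorenstein fiber products over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ and $S$ be Cohen--Macaulay local rings of dimension $d>0$ with a common quotient $T$. Endo, Goto, and Isobe determined when $R\times_TS$ is almost Gorenstein, for $T$ regular of dimension $d-1$ with infinite residue field. We give a necessary and sufficient condition for every Cohen--Macaulay ring $T$ of dimension $d-1$ and every residue field other than $\mathbb F_2$, over which the criterion fails. We also treat the case $\dim T=d$.
\end{abstract}

\maketitle

\section{Introduction}

Two surjective ring homomorphisms $f:R\to T$ and $g:S\to T$ determine the fiber product
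$$
A=R\times_TS=\{(a,b)\in R\times S\mid f(a)=g(b)\}.
$$
If $R$ and $S$ are Cohen--Macaulay local rings of dimension $d>0$, then $A$ is Cohen--Macaulay exactly when $\depth T\ge d-1$. For $\dim T=d-1$, Ogoma \cite{O} showed that $A$ is Gorenstein if and only if the kernels of $f$ and $g$ are canonical modules; see also \cite{AAM}.

Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{BF} and by Goto, Matsuoka, and Phuong \cite{GMP}. We use the definition of Goto, Takahashi, and Taniguchi \cite{GTT}, valid in all dimensions: the ring embeds into its canonical module with an Ulrich cokernel. Endo, Goto, and Isobe \cite[Theorem 1.1]{EGI} proved that $A$ is almost Gorenstein if and only if $R$ and $S$ are, provided that $T$ is \emph{regular} of dimension $d-1$, its residue field is infinite, and $A$ is generically Gorenstein with a canonical module. The later papers \cite{E, AKS} study wider classes of rings for fiber products over a field. For singular $T$, the closest work known to us concerns the duplication $R\times_TR$, formed with $g=f$. Barucci, D'Anna, and Strazzanti \cite{BDS} characterized its almost Gorenstein property in dimension one, building on the results of \cite[Section 6]{GMP} for idealizations.

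Our aim is to remove the restrictions on $T$. Call an ideal $I$ of $R$ \emph{almost canonical} if it embeds into the canonical module $\K_R$ with an Ulrich cokernel (Definition \ref{def}). If $T$ is Cohen--Macaulay of dimension $d-1$, with residue field $k$, and $I=\Ker f$, then duality gives a surjection $\Hom_R(I,\K_R)\to\K_T$. We set
$$
V_f=\operatorname{Im}\left[\Tor_1^R(k,\Hom_R(I,\K_R))\longrightarrow\Tor_1^T(k,\K_T)\right].
$$
The main result is the following, in which $\rr(T)$ is the Cohen--Macaulay type of $T$.

\begin{thm}\label{main}
Let $R$ and $S$ be Cohen--Macaulay local rings of dimension $d>0$ with canonical modules. Let $T$ be a Cohen--Macaulay local ring of dimension $d-1$ with residue field $k\ne\mathbb F_2$, and let $f:R\to T$, $g:S\to T$ be surjections with kernels $I$, $J$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $R\times_TS$ is almost Gorenstein.
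\item $I$ and $J$ are almost canonical, and $V_f+V_g$ has codimension $\rr(T)-1$ in $\Tor_1^T(k,\K_T)$.
\item $R\times_TR$ and $S\times_TS$ are almost Gorenstein, and $V_f=V_g$.
\end{enumerate}
\end{thm}

\begin{cor}\label{gor}
Keep the hypotheses of Theorem $\ref{main}$.
\begin{enumerate}[$(1)$]
\item If $T$ is Gorenstein, then $R\times_TS$ is almost Gorenstein if and only if $I$ and $J$ are almost canonical.
\item If $T$ is regular, then $R\times_TS$ is almost Gorenstein if and only if $R$ and $S$ are.
\end{enumerate}
\end{cor}

Part (2) is the theorem of \cite{EGI}, extended to finite residue fields. Its conclusion fails over every singular $T$ (Proposition \ref{sharp}). When $T$ is not Gorenstein, the answer can change if $g$ is composed with an automorphism of $T$ (Example \ref{nodes}), so a condition linking $f$ and $g$ is needed.

Finite residue fields are handled by a descent theorem. For infinite $k$ it is contained in \cite[Theorem 3.9]{GTT}, and for $k=\mathbb F_2$ it is false by \cite[Remark 3.5]{GTT}.

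\begin{thm}\label{descent}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring with a canonical module, and let $R\to R'$ be a flat local homomorphism such that $\m R'$ is the maximal ideal of $R'$. If $k\neq\mathbb F_2$ and $R'$ is almost Gorenstein, then $R$ is almost Gorenstein.
\end{thm}

Theorem \ref{main} also fails over $\mathbb F_2$ (Example \ref{F2}). Section 6 treats $\dim T=d$, where our criteria are stated on a one-dimensional section of $A$. If $T$ is Cohen--Macaulay we obtain a structure theorem (Theorem \ref{equidim}). If it is not, we obtain an explicit reduction to Theorem \ref{main} (Proposition \ref{mixed}), though not a closed formula. These cases exhaust the rings $T$ for which $A$ is Cohen--Macaulay.

All rings are Noetherian and all modules are finitely generated. We write $\ell$, $\mu$, and $\rr$ for length, minimal number of generators, and Cohen--Macaulay type, and $\Q(R)$ for the total quotient ring. Colons of fractional ideals are taken in $\Q(R)$. For a maximal Cohen--Macaulay $R$-module $M$ we put $M^\vee=\Hom_R(M,\K_R)$, so that $\mu(M^\vee)=\rr(M)$. Canonical duality is used as in \cite[Section 3.3]{BH}. For a module $C$ of dimension at most $d-1$ we put
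$$
\e(C)=\lim_{n\to\infty}(d-1)!\,\ell(C/\m^{n+1}C)/n^{d-1},
$$
which is additive on exact sequences. The symbols $\x$, $\y$ denote sequences of $d-1$ elements of the maximal ideal.

\section{Basic facts}

In this section we compute the canonical module and the type of a fiber product.

\begin{setting}\label{set}
Let $(R,\m)$, $(S,\n)$ be Cohen--Macaulay local rings of dimension $d>0$ with canonical modules, and let $(T,\m_T,k)$ be a local ring with $\depth T\ge d-1$. Let $f:R\to T$, $g:S\to T$ be surjections with nonzero kernels $I$, $J$. Put $A=R\times_TS$, with maximal ideal $\M$. We identify $I$, $J$ with the ideals $I\times0$, $0\times J$ of $A$, so that $R=A/J$ and $S=A/I$.
\end{setting}

There are exact sequences of $A$-modules
\begin{equation}\label{seq}
0\to A\to R\oplus S\to T\to0,\qquad 0\to I\oplus J\to A\to T\to0 .
\end{equation}
The ring $A$ is Cohen--Macaulay of dimension $d$, and $I$, $J$ are maximal Cohen--Macaulay modules. Since $IJ=0$, the ring $A$ is not regular.

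\emph{In Sections $2$, $4$, and $5$ we assume $\dim T=d-1$.} Dualizing $0\to I\to R\to T\to0$ and its analogue for $S$ gives exact sequences
$$
0\to\K_R\to I^\vee\xrightarrow{\pi_f}\K_T\to0,\qquad
0\to\K_S\to J^\vee\xrightarrow{\pi_g}\K_T\to0 .
$$
The maps $\pi_f$, $\pi_g$ are unique up to units of $T$, because $\End_T(\K_T)=T$. We identify $\Tor_1^T(k,N)$ with $\Ker(\m_T\otimes N\to N)$, and likewise over other rings. Then
$$
V_f=\Bigl\{\sum f(a_i)\otimes\pi_f(y_i)\ \Big|\ a_i\in\m,\ y_i\in I^\vee,\ \sum a_iy_i=0\Bigr\},
$$
and this subspace does not depend on the choice of $\pi_f$. We set
$$
c(f,g)=\dim_k\Tor_1^T(k,\K_T)/(V_f+V_g).
$$

For $d=1$ and $T=k$, the next lemma corresponds to \cite[Lemma 4.2]{EGI} and \cite[Lemma 3.1]{AKS}.

\begin{lem}\label{can}
The module $W=\{(y,z)\in I^\vee\oplus J^\vee\mid\pi_f(y)=\pi_g(z)\}$ is a canonical module of $A$. Its projections to $I^\vee$ and $J^\vee$ are surjective.
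\end{lem}

\begin{proof}
The second assertion holds because $\pi_f$ and $\pi_g$ are surjective. The first can be checked after completion, so we may assume that $\K_A$ exists. We may take $\K_R=\Hom_A(R,\K_A)$ and $\K_S=\Hom_A(S,\K_A)$. The second sequence in \eqref{seq} yields
$$
0\to\K_A\to I^\vee\oplus J^\vee\to\Ext^1_A(T,\K_A)\cong\K_T\to0 .
$$
On $I^\vee$, the last map is the connecting map of $0\to I\to R\to T\to0$. This map is surjective with kernel $\K_R$, so it is a unit multiple of $\pi_f$. The same holds on $J^\vee$. Units of $T$ lift to $R$ and to $S$, whence $\K_A\cong W$.
\end{proof}

From now on we identify $\K_A$ with $W$.

\begin{prop}\label{type}
$\rr(A)=\rr(I)+\rr(J)-\rr(T)+c(f,g)$.
\end{prop}

\begin{proof}
Applying $k\otimes_A-$ to $0\to\K_A\to I^\vee\oplus J^\vee\to\K_T\to0$, we get
$$
\rr(A)=\rr(I)+\rr(J)-\rr(T)+\dim_k\Coker\theta,
$$
where $\theta:\Tor_1^A(k,I^\vee\oplus J^\vee)\to\Tor_1^A(k,\K_T)$ is the induced map. The surjection $\M\otimes\K_T\to\m_T\otimes\K_T$ restricts to a surjection $\rho:\Tor_1^A(k,\K_T)\to\Tor_1^T(k,\K_T)$. Its kernel is generated by the elements $a\otimes w$ with $a\in I\cup J$ and $w\in\K_T$.

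Let $a\in I$, and write $w=\pi_g(z)$. Since $aJ^\vee=0$, the element $a\otimes z$ lies in $\Tor_1^A(k,J^\vee)$. Hence $a\otimes w\in\operatorname{Im}\theta$. The case $a\in J$ is symmetric, so $\Ker\rho\subseteq\operatorname{Im}\theta$. Finally $\rho(\operatorname{Im}\theta)=V_f+V_g$, because $\M$ maps onto $\m$ and $\n$. Therefore $\dim_k\Coker\theta=c(f,g)$.
\end{proof}

\begin{lem}\label{mult}
Let $\omega=(\omega_1,\omega_2)\in\K_A$. Suppose that $\omega_1$ and $\omega_2$ have zero annihilators in $R$ and $S$, and that $C_1=I^\vee/R\omega_1$ and $C_2=J^\vee/S\omega_2$ have dimension less than $d$. Then $A\omega\cong A$ and $\e(\K_A/A\omega)=\e(C_1)+\e(C_2)$.
\end{lem}

\begin{proof}
Let $\varphi:T\to\K_T$ send $1$ to $\pi_f(\omega_1)=\pi_g(\omega_2)$. Multiplication by $\omega$, multiplication by $(\omega_1,\omega_2)$, and $\varphi$ map the first sequence in \eqref{seq} to $0\to\K_A\to I^\vee\oplus J^\vee\to\K_T\to0$. The snake lemma gives $A\omega\cong A$ and an exact sequence
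$$
0\to\Ker\varphi\to\K_A/A\omega\to C_1\oplus C_2\to\Coker\varphi\to0 .
$$
The modules $T$ and $\K_T$ have the same length at each minimal prime of $T$, so $\e(T)=\e(\K_T)$. Hence $\e(\Ker\varphi)=\e(\Coker\varphi)$, and the formula follows.
\end{proof}

\section{Almost Gorenstein rings and almost canonical ideals}

In this section $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d>0$ with a canonical module. If $C$ is zero or Cohen--Macaulay of dimension $d-1$, then $\e(C)\ge\mu(C)$. We call such a module \emph{Ulrich} if equality holds. It is Ulrich if $\m C=(\x)C$ for some $\x$, and the converse holds when $k$ is infinite \cite[Proposition 2.2]{GTT}.

\begin{defn}\label{def}
A maximal Cohen--Macaulay ideal $I$ containing a non-zerodivisor is \emph{almost canonical} if there is an exact sequence
$$
0\to I\to\K_R\to C\to0
$$
with $C$ Ulrich. The ring $R$ is \emph{almost Gorenstein} \cite{GTT} if such a sequence exists for $I=R$.
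\end{defn}

The name is borrowed from D'Anna and Strazzanti \cite{DS}, who studied almost canonical ideals in dimension one.

Let $M$ be a faithful maximal Cohen--Macaulay module. We call $\omega\in M$ an \emph{Ulrich element} if $R\omega\cong R$ and $M/R\omega$ is Ulrich. If $R\to R'$ is flat and local and $\m R'$ is maximal, then $\omega$ is an Ulrich element of $M$ if and only if $1\otimes\omega$ is one of $R'\otimes M$. Indeed, this base change preserves depth, dimension, $\mu$, and $\e$.

If $C$ is Ulrich, then so is $C^\dagger=\Ext^1_R(C,\K_R)$. To see this, we may assume that $k$ is infinite and $\m C=(\x)C$. Then $C/(\x)C$ is a vector space, so $\mu(C^\dagger)=\rr(C)=\mu(C)=\e(C)=\e(C^\dagger)$. Dualizing the sequence in Definition \ref{def}, we conclude that
\begin{center}
\emph{$I$ is almost canonical if and only if $I^\vee$ has an Ulrich element.}
\end{center}

To find Ulrich elements we use the set
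$$
\U(M)=\{(\omega,\x)\mid\omega\in M,\ \m M=\m\omega+(\x)M\}.
$$
By Nakayama's lemma, $(\omega,\x)\in\U(M)$ means that the linear map
$$
\m/\m^2\oplus(M/\m M)^{d-1}\to\m M/\m^2M,\qquad(a,y_1,\dots,y_{d-1})\mapsto a\omega+\sum x_iy_i
$$
is surjective. This is a Zariski open condition on the classes of $\omega$ in $M/\m M$ and of $\x$ in $(\m/\m^2)^{d-1}$.

Suppose that $k$ is infinite and that finitely many modules of depth at least $d-1$ are given. Then every nonempty open subset of $(\m/\m^2)^{d-1}$ contains the class of a sequence that is regular on all of them. One chooses the $x_i$ successively, avoiding at each step the images in $\m/\m^2$ of finitely many non-maximal primes; these images are proper subspaces. We use this without further comment.

\begin{lem}\label{open}
Suppose that $k$ is infinite.
\begin{enumerate}[$(1)$]
\item If $(\omega,\x)\in\U(M)$, then $\omega$ is an Ulrich element, $\omega\notin\m M$, and $\e(M/R\omega)=\mu(M)-1$.
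\item If $R$ is not regular and $\omega$ is an Ulrich element, then $(\omega,\x)\in\U(M)$ for some $\x$.
\item $M$ has an Ulrich element if and only if $\U(M)\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C=M/R\omega$.

(1) If $\omega\in\m M$, then $\m M=(\x)M$ by Nakayama's lemma, contradicting $\dim M=d$. Since $\m C=(\x)C$, we have $\dim C<d$. Thus $\omega$ generates the faithful module $M_\p$ for each $\p\in\Ass R$, and so $R\omega\cong R$. By the depth lemma, $C$ is zero or Cohen--Macaulay of dimension $d-1$. Hence $C$ is Ulrich and $\e(C)=\mu(C)=\mu(M)-1$.

(2) We may assume $C\ne0$. The condition $\m C=(\x)C$ is open and can be satisfied, so we choose such an $\x$ that is regular on $R$ and $C$. Then $\m M\subseteq R\omega+(\x)M$. If $\omega\notin\m M$, this gives $(\omega,\x)\in\U(M)$.

Suppose that $\omega\in\m M$, and let bars denote reduction modulo $(\x)$. Then $\m\overline M=\overline R\,\overline\omega\cong\overline R$. This cyclic module is generated by a product $ay$ with $a\in\overline\m$ and $y\in\overline M$, and $y$ has zero annihilator in $\overline R$. From $\overline\m y=\overline Ray$ we get $\overline\m=(a)$. Thus $R$ is regular, a contradiction.

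(3) If $R$ is regular and $M$ has an Ulrich element, then $M\cong R$, so $\U(M)\neq\emptyset$. The rest follows from (1) and (2).
\end{proof}

We recall a standard description in dimension one; compare \cite[Section 3]{GMP}.

\begin{fact}\label{one}
Suppose that $d=1$, that $R$ is not a DVR, and that $\omega\in\K_R$ is an Ulrich element. Identify $\K_R$ with a fractional ideal $K$ so that $\omega=1$. Then $\m K=\m$, and $B=\m:\m$ equals $K:\m$. In particular $K\subseteq B$ and $\ell(B/K)=1$.
\end{fact}

Indeed, $\m\subseteq\m K\subseteq R$, and $\m K\ne R$ because $\m$ is not invertible. Therefore $K:\m=K:\m K=R:\m=\m:\m$.

The proof of Theorem \ref{descent} needs one lemma from linear algebra.

\begin{lem}\label{linear}
Let $k\subseteq\Omega$ be fields with $k\ne\mathbb F_2$, and let $V$ be a finite-dimensional $k$-vector space. Let $\chi_1,\dots,\chi_s$ be nonzero linear forms on $\Omega\otimes_kV$ that span a space of dimension at least $s-1$. Then some $v\in V$ satisfies $\chi_i(v)\ne0$ for all $i$.
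\end{lem}

\begin{proof}
We may assume that $\chi_1,\dots,\chi_{s-1}$ are independent. Write $\chi_i=\sum_j\gamma_j\lambda_{ij}$, where $\lambda_{ij}\in\Hom_k(V,k)$ and the $\gamma_j\in\Omega$ are independent over $k$. If $v\in V$ and $\lambda_{ij}(v)\neq0$ for some $j$, then $\chi_i(v)\ne0$.

Expanding $\chi_1\wedge\dots\wedge\chi_{s-1}\ne0$, we find independent forms $\lambda_i=\lambda_{ij_i}$ for $i<s$. Extend them to a coordinate system on $V$, and let $\lambda_s$ be any nonzero $\lambda_{sj}$. Take $v=(1,\dots,1)$. If $\lambda_s(v)=0$, replace one coordinate occurring in $\lambda_s$ by an element of $k\setminus\{0,1\}$. Then $\lambda_i(v)\ne0$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{descent}$]
Artinian almost Gorenstein rings are Gorenstein, so we may assume that $d>0$ and that $R$ is not regular. After a further flat extension \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, the residue field $\Omega$ of $R'$ is algebraically closed. Put $K'=R'\otimes\K_R$. By Lemma \ref{open}, there is $(\omega_0,\x)\in\U(K')$ with $\x$ regular on $R'$.

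The one-dimensional local ring $(D,\fd)=R'/(\x)$ is not a DVR. Its canonical module $L=K'/(\x)K'$ satisfies $\fd L=\fd\omega_0$. By Fact \ref{one}, we may regard $L$ as a submodule of colength one in $B=\fd:\fd$, with $1\in L$ and $\fd L=\fd$. Hence
$$
\Omega\otimes_k(\K_R/\m\K_R)=L/\fd L=L/\fd
$$
is a hyperplane containing $1$ in the finite-dimensional $\Omega$-algebra $B/\fd$.

Let $\chi_1,\dots,\chi_s$ be all the $\Omega$-algebra homomorphisms $B/\fd\to\Omega$. They are linearly independent. Their restrictions to $L/\fd$ therefore span a space of dimension at least $s-1$, and they are nonzero since $\chi_i(1)=1$. Lemma \ref{linear} gives $\omega\in\K_R$ whose image $u\in L$ satisfies $\chi_i(u)\ne0$ for all $i$. Then $u$ is a unit of $B$, so $\fd u=\fd=\fd L$. This says that $(1\otimes\omega,\x)\in\U(K')$. Thus $1\otimes\omega$ is an Ulrich element, and so is $\omega$.
\end{proof}

The case $n=3$ of the following example is \cite[Remark 3.5]{GTT}.

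\begin{ex}\label{F2}
Let $k=\mathbb F_2$ and $R_n=k[[t_1,\dots,t_n]]/(t_it_j\mid i<j)$, where $n\ge2$. The fractional ideal
$$
K=\Bigl\{(u_i)\in\prod k[[t_i]]\ \Big|\ \sum u_i(0)=0\Bigr\}
$$
has colength one in $K:\m=\prod k[[t_i]]$, so it is a canonical module. Since $\m K=\m$, an element $(u_i)\in K$ is Ulrich exactly when all $u_i(0)$ are nonzero. Thus $R_n$ is almost Gorenstein if and only if $n$ is even.

Now $R_{n+1}=R_n\times_kk[[t]]$. For $n=2$, condition (2) of Theorem \ref{main} holds and condition (1) fails. The cases $n=2,3$ show that both implications in Corollary \ref{gor} (2) fail over $\mathbb F_2$.
\end{ex}

\section{Proof of Theorem \ref{main}}

We return to Setting \ref{set}, with $\dim T=d-1$.

\subsection{The general case}

The theorem rests on the following statement.

\begin{prop}\label{key}
\begin{enumerate}[$(1)$]
\item If $A$ is almost Gorenstein, then $I$ and $J$ are almost canonical and $c(f,g)=\rr(T)-1$.
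\item If $I$ and $J$ are almost canonical, then $c(f,g)\le\rr(T)-1$. If equality holds and $k\ne\mathbb F_2$, then $A$ is almost Gorenstein.
\end{enumerate}
\end{prop}

\begin{proof}
Base change along $A\to A[X]_{\M A[X]}$ preserves the fiber product structure. It does not affect whether a given element is Ulrich, and it preserves $c(f,g)$ by Proposition \ref{type}. In (1) we shall prove that both components of any Ulrich element of $\K_A$ are Ulrich elements, and this assertion descends. The last assertion of (2) descends by Theorem \ref{descent}. We may therefore assume that $k$ is infinite.

Consider an element $\omega=(\omega_1,\omega_2)\in\K_A$ such that
\begin{equation}\label{good}
(\omega_1,\x)\in\U(I^\vee)\ \text{ and }\ (\omega_2,\y)\in\U(J^\vee)\ \text{ for some }\x,\y,
\end{equation}
and put $C=\K_A/A\omega$. Lemmas \ref{open} (1) and \ref{mult} give $A\omega\cong A$ and $\e(C)=\rr(I)+\rr(J)-2$. Since $\omega_1\notin\m I^\vee$, we have $\omega\notin\M\K_A$, so $\mu(C)=\rr(A)-1$. Proposition \ref{type} now yields
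\begin{equation}\label{defect}
\e(C)-\mu(C)=\rr(T)-1-c(f,g).
\end{equation}
The module $C$ is zero or Cohen--Macaulay of dimension $d-1$. Hence the left side is nonnegative, and it vanishes exactly when $\omega$ is an Ulrich element.

(1) Let $\omega$ be an Ulrich element of $\K_A$. As $A$ is not regular, Lemma \ref{open} (2) gives $\M\K_A=\M\omega+(\x)\K_A$ for some $\x$. Projecting onto $I^\vee$ and $J^\vee$, we obtain \eqref{good}. So $\omega_1$ and $\omega_2$ are Ulrich elements, and \eqref{defect} gives $c(f,g)=\rr(T)-1$.

(2) By Lemma \ref{open} (3), we can choose $\x$ so that the condition $(\omega_1,\x)\in\U(I^\vee)$ defines a nonempty open subset of $I^\vee/\m I^\vee$. Choose $\y$ similarly for $J^\vee$. The space $\K_A/\M\K_A$ maps onto both $I^\vee/\m I^\vee$ and $J^\vee/\n J^\vee$. The inverse images of the two open sets are therefore nonempty, and they meet because $k$ is infinite. Thus some $\omega$ satisfies \eqref{good}, and both assertions follow from \eqref{defect}.
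\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The equivalence of (1) and (2) is contained in Proposition \ref{key}.

Assume (2). Applying Proposition \ref{key} (2) to the pair $(f,f)$, we get
$$
\rr(T)-1=c(f,g)\le c(f,f)\le\rr(T)-1 .
$$
Hence $V_f=V_f+V_g$, and $R\times_TR$ is almost Gorenstein. The same argument applies to $g$, which proves (3).

Assume (3). By Proposition \ref{key} (1), the ideals $I$ and $J$ are almost canonical, and $c(f,g)=c(f,f)=\rr(T)-1$. This is (2).
\end{proof}

\subsection{The case where $T$ is Gorenstein}

\begin{proof}[Proof of Corollary $\ref{gor}$]
(1) Here $\Tor_1^T(k,\K_T)=0$ and $\rr(T)=1$, so the condition on the codimension holds automatically.

(2) By Theorem \ref{descent} we may assume that $k$ is infinite. By (1), it suffices to show that $\U(I^\vee)\ne\emptyset$ if and only if $\U(\K_R)\ne\emptyset$. If either set is nonempty, it contains a pair $(\omega,\x)$ such that $\x$ is $R$-regular and maps to a regular system of parameters of $T$. Modulo $(\x)$, the modules $\K_R$ and $I^\vee$ become the canonical module and the dual of the maximal ideal. We may thus assume that $d=1$, that $I=\m$, and that $R$ is not a DVR. Either condition makes $\Q(R)$ Gorenstein, so we take $\K_R$ to be a fractional ideal $K$.

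Put $M=K:\m\cong I^\vee$. Since
$$
K:\m M=\m:\m=R:\m=K:\m K,
$$
we have $\m M=\m K$. So $\m K=\m\omega$ with $\omega\in K$ implies $\m M=\m\omega$.

Conversely, let $\m M=\m\omega$ with $\omega\in M$, and rescale $K$ so that $\omega=1$. Then $\m K=\m$, so $M=K:\m K$ is the ring $B=\m:\m$. The submodule $K$ has colength one in $B$. It is not an ideal of $B$, since $K:K=R\ne B$. Hence it lies in no maximal ideal of $B$. As $k$ is infinite, $K$ contains a unit $u$ of $B$, and $\m u=\m=\m K$.
\end{proof}

Over a Gorenstein ring, a nonzero cokernel in Definition \ref{def} is a cyclic Ulrich module, that is, a regular quotient of dimension $d-1$. This gives the following; for one-dimensional duplications see \cite[Section 2]{BDS}.

\begin{cor}\label{gorgor}
If $R$ is Gorenstein, then $I$ is almost canonical if and only if either $I$ is principal, or $I\cong\p$ for a prime $\p$ such that $R/\p$ is regular of dimension $d-1$. If $R$, $S$, $T$ are Gorenstein and $k\ne\mathbb F_2$, then $A$ is almost Gorenstein if and only if both $I$ and $J$ are of this form.
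\end{cor}

We can now show that Corollary \ref{gor} (2) holds only for regular $T$.

\begin{prop}\label{sharp}
Let $T$ be a Cohen--Macaulay quotient of a regular local ring, and suppose that $T$ is not regular. Then there is a complete intersection $R$ of dimension $\dim T+1$ mapping onto $T$ such that $R\times_TR$ is not almost Gorenstein.
\end{prop}

\begin{proof}
Write $T=P/\fa$ with $P$ regular and $\fa$ of height $h\ge2$. Let $R$ be the quotient of $P$ by a regular sequence of length $h-1$ in $\fa^2$, and let $I=\fa R$. Then $I/I^2=\fa/\fa^2$, so $\mu(I)=\mu(\fa)\ge h\geq 2$.

Suppose that $R\times_TR$ is almost Gorenstein. By Proposition \ref{key} (1) and Corollary \ref{gorgor}, we have $I\cong\p$ with $R/\p$ regular of dimension $\dim T$. The inverse image of $\p$ in $P$ is generated by $h$ elements. Hence $\mu(\fa)=h$, and $I/I^2$ is free over $T$. It follows that the entries of a minimal presentation matrix of $I$ lie in $I$. The ideal generated by these entries depends only on the module $I\cong\p$. It contains $\p$, because of the Koszul relations among the $h\ge2$ minimal generators of $\p$. Thus $\p\subseteq I$. Comparing dimensions, we find that $T=R/\p$ is regular, a contradiction.
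\end{proof}

\section{Further results in dimension one}

Let $d=1$, so that $T$ is Artinian. Theorem \ref{main} can then be expressed through the rings $B_f=I:I$ and $B_g=J:J$. If $\m B_f=\m$, then $B_f$ acts on $\m/I=\m_T$. For $g=f$ and infinite $k$, the next theorem is \cite[Corollary 2.4]{BDS}.

\begin{thm}\label{dimone}
Suppose that $d=1$ and $k\ne\mathbb F_2$. Then $A$ is almost Gorenstein if and only if the following conditions hold.
\begin{enumerate}[$(a)$]
\item $I^\vee\cong B_f$ and $\m B_f=\m$.
\item $J^\vee\cong B_g$ and $\n B_g=\n$.
\item $B_f$ and $B_g$ have the same image in $\End_T(\m_T)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $A$ is almost Gorenstein. By Fact \ref{one}, there is a module $X\cong\K_A$ with $A\subseteq X\subseteq\Q(R)\times\Q(S)$ and $\M X=\M$. By Lemma \ref{can}, its first projection $X_1$ is isomorphic to $I^\vee$, and clearly $\m X_1=\m$. Since $IX\subseteq\M\cap(\Q(R)\times0)=I$ and $1\in X_1$, we have
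$$
X_1\subseteq I:I=X_1:X_1\subseteq X_1 .
$$
So $X_1=B_f$, which proves $(a)$. Likewise the second projection is $B_g$, and $(b)$ holds. For $(y,z)\in X$, the inclusion $(y,z)\M\subseteq\M$ says that $y$ and $z$ act on $\m_T$ in the same way. This proves $(c)$.

Conversely, assume $(a)$, $(b)$, $(c)$. Then $1$ is an Ulrich element of $B_f$ and of $B_g$, so $I$ and $J$ are almost canonical. Let $E$ be the common image in $(c)$. The kernel of $B_f\to E$ is $I:\m$, and
$$
\ell((I:\m)/I)=\rr(I)=\mu(B_f)=\ell(B_f/\m).
$$
Hence $\ell(E)=\ell(\m/I)=\ell(\m_T)$. The ring $B=B_f\times_EB_g$ contains $A$ and satisfies $\M B\subseteq\M$. Moreover
$$
\ell(B/(I\oplus J))=\rr(I)+\rr(J)+\ell(\m_T),\qquad\ell(A/(I\oplus J))=\ell(\m_T)+1 .
$$
Therefore $\rr(A)=\ell((A:\M)/A)\ge\ell(B/A)=\rr(I)+\rr(J)-1$. Proposition \ref{type} gives $c(f,g)\ge\rr(T)-1$, and $A$ is almost Gorenstein by Proposition \ref{key} (2).
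\end{proof}

\begin{ex}\label{nodes}
Let $k\neq\mathbb F_2$, let $R=S=k[[x,y]]/(xy)$, and let $T=R/\m^2$. Let $f$ be the natural map, and let $g=\sigma\circ f$, where $\sigma\in\mathrm{GL}_2(k)$ acts linearly on $T$. Then $I=J=(x+y)\m$ and $B_f=B_g=k[[x]]\times k[[y]]$, so $(a)$ and $(b)$ hold. In the basis $x,y$ of $\m_T$, the image of $B_f$ is the algebra of diagonal matrices, and the image of $B_g$ is its conjugate by $\sigma$. Thus $A$ is almost Gorenstein if and only if $\sigma$ permutes the lines $kx$ and $ky$. Geometrically, the gluing must match the tangent lines of the two nodes.
\end{ex}

\section{The case where $\dim T=d$}

We keep Setting \ref{set} and now suppose that $\dim T=d$. We assume throughout that $A$ is complete and $k$ is infinite. By Theorem \ref{descent}, this loses nothing when $A$ has a canonical module and $k\ne\mathbb F_2$.

A \emph{curve section} of the diagram $R\to T\leftarrow S$ is its reduction modulo a sequence $\x$ in $\M$ that is regular on $R$, $S$, and $T$. It is again as in Setting \ref{set}, with $d=1$.

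\begin{lem}\label{cut}
The ring $A$ is almost Gorenstein if and only if the fiber product of some curve section is almost Gorenstein. In that case, this holds for every curve section whose class lies in a certain nonempty open subset of $(\M/\M^2)^{d-1}$.
\end{lem}

\begin{proof}
By \eqref{seq}, such a sequence $\x$ is $A$-regular, and $A/(\x)$ is the fiber product of the curve section. Its canonical module is $\K_A/(\x)\K_A$. By Lemma \ref{open} (3), the ring $A/(\x)$ is almost Gorenstein exactly when $(\omega,\x)\in\U(\K_A)$ for some $\omega$. The assertions follow from Lemma \ref{open} (3) for $A$ and the openness of $\U(\K_A)$.
\end{proof}

\subsection{The case where $T$ is Cohen--Macaulay}

\begin{thm}\label{equidim}
Suppose that $T$ is Cohen--Macaulay of dimension $d$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $A$ is almost Gorenstein.
\item There are one-dimensional almost Gorenstein local rings $A_1$, $A_2$ with residue field $k$, and surjections $A_i\to T_i$ onto local rings, such that some curve section of $R\to T\leftarrow S$ is isomorphic to
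$$
A_1\times_kT_2\longrightarrow T_1\times_kT_2\longleftarrow T_1\times_kA_2 .
$$
\end{enumerate}
\end{thm}

\begin{proof}
The fiber product of the diagram in (2) is $A_1\times_kA_2$. So (2) implies (1), by Corollary \ref{gor} (2) and Lemma \ref{cut}.

Assume (1). By Lemma \ref{cut} we may take $d=1$. Put $B=\M:\M$. By Fact \ref{one}, $\M^\vee\cong B$ as a $B$-module. We have $BI\subseteq\M$ and $\M BI\subseteq I$. Since $A/I=S$ has positive depth, this forces $BI=I$. Similarly $BJ=J$. Hence
$$
0\to I\oplus J\to\M\to\m_T\to0
$$
is an exact sequence of $B$-modules. Its terms are maximal Cohen--Macaulay over $A$, so its dual gives a $B$-linear surjection $B\to I^\vee\oplus J^\vee$. Consequently no maximal ideal of $B$ lies in the supports of both $I^\vee$ and $J^\vee$.

Since $A$ is complete, $B$ is a product of local rings. So there is an idempotent $\varepsilon\in B$ acting as $1$ on $I^\vee$ and as $0$ on $J^\vee$. By biduality it acts in the same way on $I$ and $J$. Thus $\M=\M_1\oplus\M_2$, where $\M_1=\varepsilon\M\supseteq I$ and $\M_2=(1-\varepsilon)\M\supseteq J$.

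Put $A_1=A/\M_2$ and $A_2=A/\M_1$. Their maximal ideals are isomorphic to $\M_1$ and $\M_2$, so these rings are Cohen--Macaulay of dimension one. We have $A=A_1\times_kA_2$, and Corollary \ref{gor} (2) shows that $A_1$ and $A_2$ are almost Gorenstein. With $T_1=A_1/IA_1$ and $T_2=A_2/JA_2$, the diagram $A/J\to A/(I\oplus J)\leftarrow A/I$ has the required form.
\end{proof}

For Gorenstein $R$ and $S$, the curve section can be removed from the statement. The result parallels the theorem of Goto and Kumashiro \cite{GK} on idealizations.

\begin{cor}
Suppose that $R$ and $S$ are Gorenstein and that $T$ is Cohen--Macaulay of dimension $d$. Then $A$ is almost Gorenstein if and only if $T$ is regular and one of $R$, $S$ is isomorphic to $P/(XY)$, where $P$ is a regular local ring of dimension $d+1$ and $X,Y$ is part of a regular system of parameters.
\end{cor}

\begin{proof}
Suppose that $S=P/(XY)$ and that $T$ is regular, say $T=P/(X)$. Then $S=T\times_{P/(X,Y)}P/(Y)$, so $A=R\times_{P/(X,Y)}P/(Y)$. This ring is almost Gorenstein by Corollary \ref{gor} (2).

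Conversely, take a curve section modulo $\x$ as in Theorem \ref{equidim}. Since $T/(\x)$ has positive depth, each $T_i$ is either $k$ or Cohen--Macaulay of dimension one, and we may assume $T_1\neq k$. The ring $S/(\x)=T_1\times_kA_2$ is Gorenstein, so $T_1$ and $A_2$ are DVRs \cite[Proposition 2.2 (3)]{EGI}. As $T_2$ is a proper quotient of $A_2$, it equals $k$. Hence $T/(\x)=T_1$, and $T$ is regular.

The ring $S$ is singular and has embedding dimension at most $d+1$. So $S=P/(F)$, where $P$ is regular of dimension $d+1$. Write $T=P/(X)$ and $F=XY$. After lifting $\x$ to $P$, the ring $P/(\x)$ has embedding dimension two, so it is regular of dimension two. In $S/(\x)=T_1\times_kA_2$, the element $X$ generates the maximal ideal of $A_2$. The element $Y$ generates the annihilator of $X$, which is the maximal ideal of $T_1$. Therefore $\x,X,Y$ generate the maximal ideal of $P$.
\end{proof}

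\subsection{The case where $T$ is not Cohen--Macaulay}

By Lemma \ref{cut}, it remains to consider $d=1$. Here $A$ either fails to be generically Gorenstein or can be glued again along an Artinian quotient of $T$.

\begin{prop}\label{mixed}
Let $d=1$ and $\Lambda=\Ass_AI$. If $\Lambda$ meets $\Ass_AJ$, then $A$ is not almost Gorenstein. Otherwise, put
$$
R^\flat=\operatorname{Im}\Bigl[R\to\prod_{\p\in\Lambda}R_\p\Bigr],\qquad
S^\flat=\operatorname{Im}\Bigl[S\to\prod_{\p\in\Ass A\setminus\Lambda}S_\p\Bigr],\qquad
T^\flat=R^\flat\otimes_AS^\flat .
$$
Then $A$ is almost Gorenstein if and only if the diagram $R^\flat\to T^\flat\leftarrow S^\flat$ satisfies conditions $(a)$, $(b)$, $(c)$ of Theorem $\ref{dimone}$.
\end{prop}

\begin{proof}
If $\p\in\Lambda\cap\Ass_AJ$, then the Artinian ring $A_\p$ has two nonzero ideals with zero intersection, so it is not Gorenstein. Almost Gorenstein rings are generically Gorenstein \cite[Lemma 3.1]{GTT}, which proves the first assertion.

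Otherwise, $\Lambda$ and $\Ass A\setminus\Lambda$ are both nonempty. We have $R_\p=A_\p$ for $\p\in\Lambda$, and $S_\p=A_\p$ for $\p\in\Ass A\setminus\Lambda$. Hence $R^\flat=A/\fa$ and $S^\flat=A/\fb$, where $\fa$ and $\fb$ are the intersections of the primary components of $(0)$ belonging to these two sets. These rings are Cohen--Macaulay of dimension one. Moreover $\fa\cap\fb=0$, and $T^\flat=A/(\fa+\fb)$ is Artinian. Thus $A=R^\flat\times_{T^\flat}S^\flat$, and Theorem \ref{dimone} applies.
\end{proof}

\end{document}
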